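\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Permutoids, triangular matrices, and undecidability]{Triangular matrices and the developability of permutoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A \emph{permutoid} is a family of partial permutations, including the identity, in which no composite of two members is extended by two different members. Bridson and Wilton proved Cameron's conjecture that one cannot decide which finite permutoids extend to finite permutation groups. Their argument rests on the undecidability of profinite triviality, and through it on Slobodskoi's theorem. This note gives a short, self-contained proof that passes from Turing machines to permutoids by means of commutators and $3\times 3$ matrices. Slobodskoi's theorem is reproved on the way, and the analogous result for rigid pseudogroups also follows.
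\end{abstract}

\maketitle

\section{Introduction}

A partial symmetry of a finite object can often be made total by enlarging the object. For sets no enlargement is needed, and for graphs a finite one always suffices, by a theorem of Hrushovski \cite{Hr}. Matters change when several partial symmetries must be extended in such a way that the relations between them persist. In 2004 Cameron \cite{Cam} suggested that, even for sets, the resulting decision problem is unsolvable.

\begin{problem}\label{prob}
\textbf{Given} a finite set $X$ and a set $\Pi$ of partial permutations of $X$ such that
\begin{enumerate}
\item $\id_X\in\Pi$, and
\item each non-empty composite $p\cdot q$, with $p,q\in\Pi$, has at most one extension in $\Pi$,
\end{enumerate}
\textbf{decide} whether the maps $p\in\Pi$ extend to permutations $f_p$ of some finite set $Y\supseteq X$ in such a way that $f_pf_q=f_r$ whenever $r$ extends $p\cdot q$.
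\end{problem}

Bridson and Wilton \cite{BW} confirmed Cameron's conjecture. Their proof has three layers. The first is Slobodskoi's theorem \cite{Slo} that one cannot decide which words in a finitely presented group survive in a finite quotient. The second is the work in \cite{BWpro}, which uses omnipotence, malnormal amalgams and non-positively curved complexes to deduce that one cannot decide which biautomatic groups have a non-trivial finite quotient. The third is the passage from groups to permutoids. The second layer can be bypassed by an old argument of Evans \cite{Ev}, which has been combined with Slobodskoi's theorem in closely related settings \cite{HKMST,St,HJ}. But this leaves the real difficulty in the simulation of Minsky machines carried out in \cite{Slo}, or in its successors \cite{Kh83,KMS}.

We shall give a proof that depends on none of these results. Its main point is a simple simulation of a Turing machine in a finitely presented group. Two commuting subgroups act on the centre of a Heisenberg group, and a few commutator relations force the resulting conjugates to generate an abelian group. In that abelian group, taking commutators imitates the operations of adding a letter to either end of a word, so finitely many relations account for every move of the machine. The finite quotients that we need are groups of $3\times3$ triangular matrices. No normal form theorem is required, and we never have to determine the structure of the group.

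Section \ref{s:defs} contains the definitions. The group is constructed in Section \ref{s:group}, and the sources of the ideas used there are recorded in Remarks \ref{r:credit}. In Section \ref{s:main} we deduce Cameron's conjecture by Evans's method. The last section deals with rigid pseudogroups.

\section{Permutoids and developments}\label{s:defs}

By a \emph{partial permutation} of $X$ we mean an injective map from a non-empty subset of $X$ to $X$. We say that $r$ \emph{extends} $p$ if $p$ is a restriction of $r$. The composite $p\cdot q$ is the map $x\mapsto p(q(x))$ on the set of points where this makes sense; it is \emph{defined} if that set is non-empty.

\begin{definition}
A pair $(\Pi;X)$ satisfying conditions (1) and (2) of Problem \ref{prob} is a (finite) \emph{permutoid}. It is \emph{rigid} if distinct members of $\Pi$ agree at no point. A family $(f_p)_{p\in\Pi}$ of the kind sought in Problem \ref{prob} is a \emph{development}, and $(\Pi;X)$ is \emph{developable} if it has one.
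\end{definition}

In any development $f_{\id}f_{\id}=f_{\id}$, so $f_{\id}=\id_Y$. Thus developability has the same meaning here as in \cite{BW}.

We need just one family of examples, a variant of those in \cite{Cam}. Let $X$ be a non-empty subset of a finite group $Q$. For each $h\in Q$ with $X\cap h^{-1}X\neq\emptyset$, let $t_h$ be the restriction to $X\cap h^{-1}X$ of left multiplication by $h$. Write $\Pi_X$ for the set of these maps.

\begin{lemma}\label{l:translate}
$(\Pi_X;X)$ is a rigid, developable permutoid.
\end{lemma}

\begin{proof}
We have $t_1=\id_X$, and the value of $t_h$ at any one point determines $h$. In particular, if $t_k$ extends $t_g\cdot t_h$ then $k=gh$. So $(\Pi_X;X)$ is a rigid permutoid, and left multiplication on $Y=Q$ gives a development.
\end{proof}

\section{Machines, commutators and matrices}\label{s:group}

Our Turing machines are deterministic and have one tape, infinite to the right, which the head never tries to leave. There is an initial state $q_0$, and there are two halting states, $q_+$ (accept) and $q_-$ (reject). The following fact is classical \cite{Kl}.

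\begin{lemma}\label{l:insep}
There is a Turing machine $T$ such that no recursive set contains all of the inputs that $T$ accepts and none of those that it rejects.
\end{lemma}

\begin{proof}
Given the code of a machine $M$, let $T$ simulate $M$ on that same code and, if a verdict is reached, return the opposite one. A machine $M$ deciding a set of the kind described would halt on all inputs and agree with $T$ whenever $T$ halts. This fails when the input is the code of $M$.
\end{proof}

We fix such a machine $T$ and describe it by rewriting rules, following Post \cite{Post}. Let $A$ be the finite alphabet consisting of the tape letters (including the blank $\square$), the states, and an end marker $\#$. An instruction ``in state $q$, reading $a$, write $a'$ and enter state $q'$'' gives the \emph{rules}
\[
qa\to a'q' \qquad\text{or}\qquad bqa\to q'ba' \quad (b \text{ any tape letter}),
\]
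according as the head is to move right or left. For each non-halting state $q$ we also have the rule $q\#\to q\square\#$. A \emph{move} replaces a word $sut$ by $svt$, where $u\to v$ is a rule and $s,t$ are any words over $A$. Three properties are immediate.

\begin{enumerate}
\item[(T1)] No move shortens a word or changes its number of state letters.
\item[(T2)] A word with exactly one state letter admits at most one move, and it admits none if that letter is $q_+$ or $q_-$.
\item[(T3)] If $T$ accepts (respectively, rejects) the input $e$, then a sequence of moves carries $q_0e\#$ to a word containing $q_+$ (respectively, $q_-$).
\end{enumerate}

Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

\begin{definition}\label{d:G}
Take generators $x,y,z$ and $\ell_a,r_a$ $(a\in A)$. For each word $w=a_1\cdots a_k$ over $A$, put
\[
z_w=[\ell_{a_1},[\ell_{a_2},\dots,[\ell_{a_k},z]\dots]],
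\]
with $z_w=z$ if $w$ is empty. Let $G$ be the group with these generators and the following finitely many relations, where $a$ and $b$ range over $A$:
\begin{enumerate}
\item[(R1)] $[x,y]=z$ and $[x,z]=[y,z]=1$;
\item[(R2)] $[\ell_a,r_b]=[x,r_a]=[y,\ell_a]=1$;
\item[(R3)] $[\ell_a,z]=[r_a,z]$;
\item[(R4)] $z_u=z_v$ for each rule $u\to v$, and $z_{q_-}=1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:key}
The elements $z_w$ lie in an abelian subgroup $N\le G$ that has endomorphisms $\lambda_a,\rho_a$ $(a\in A)$ with
\[
\lambda_a(z_w)=z_{aw}\quad\text{and}\quad\rho_a(z_w)=z_{wa}\quad\text{for all words } w.
\]
\end{lemma}

\begin{proof}
Write ${}^gz=gzg^{-1}$. The subgroups $L=\langle \ell_a : a\in A\rangle$ and $R=\langle r_a : a\in A\rangle$ commute. Relation (R3) says that ${}^{\ell_a}z={}^{r_a}z$, and conjugating this by $(\ell_ar_a)^{-1}$ gives ${}^{r_a^{-1}}z={}^{\ell_a^{-1}}z$. Exchanging one letter at a time, we see that
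\[
\ell_{a_1}^{\epsilon_1}\cdots\ell_{a_k}^{\epsilon_k}\quad\text{and}\quad r_{a_k}^{\epsilon_k}\cdots r_{a_1}^{\epsilon_1}\qquad(\epsilon_i=\pm1)
\]
conjugate $z$ to the same element. Thus $z$ has the same orbit $O$ under conjugation by $L$ as under conjugation by $R$.

Now $x$ commutes with $z$ and with $R$, so it centralizes $O$. Likewise $y$ commutes with $z$ and with $L$, so it centralizes $O$. Therefore $z=[x,y]$ centralizes $O$. Conjugating by $L$, we deduce that every element of $O$ centralizes $O$. Hence $N=\langle O\rangle$ is abelian, and it is normalized by $L$ and $R$.

It follows that $\lambda_a(n)=[\ell_a,n]$ and $\rho_a(n)=[r_a,n]$ define endomorphisms of $N$: in additive notation, each is a conjugation map minus the identity. Every $\lambda_a$ commutes with every $\rho_b$, because $\ell_a$ commutes with $r_b$. For $w=a_1\cdots a_k$ we have $z_w=\lambda_{a_1}\cdots\lambda_{a_k}(z)$. So $z_w\in N$ and $\lambda_a(z_w)=z_{aw}$, while (R3) gives
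\[
\rho_a(z_w)=\lambda_{a_1}\cdots\lambda_{a_k}\rho_a(z)=\lambda_{a_1}\cdots\lambda_{a_k}\lambda_a(z)=z_{wa}.\qedhere
\]
\end{proof}

For an input $e$, let $g_e$ denote the word $z_{q_0e\#}$ in the generators of $G$.

\begin{proposition}\label{p:G}
If $T$ rejects $e$, then $g_e=1$ in $G$. If $T$ accepts $e$, then $g_e$ has non-trivial image in a finite quotient of $G$.
\end{proposition}

\begin{proof}
Applying the endomorphisms of Lemma \ref{l:key} to the relations (R4), we find that $z_w=z_{w'}$ for every move $w\to w'$, and that $z_w=1$ for every word $w$ containing $q_-$. The first assertion now follows from (T3).

Suppose that $T$ accepts $e$, so that a sequence of moves carries $q_0e\#$ to a word $c$ whose only state letter is $q_+$. Let $C$ be the set of all words that can be carried to $c$ by zero or more moves. By (T1), each word in $C$ has length at most $|c|$ and exactly one state letter. By (T2), no word in $C$ contains $q_-$. Moreover, for every move $w\to w'$,
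\[
w\in C\iff w'\in C.
\]
Indeed, if $w\in C$ then (T2) shows that $w\neq c$ and that the sequence of moves from $w$ to $c$ must begin with $w\to w'$; the converse is trivial.

In the free associative algebra $\F_2\langle A\rangle$, which has the words over $A$ as a basis, let $I$ be the span of the words longer than $c$, the words containing $q_-$, and the differences $w-w'$ for all moves $w\to w'$. This is a two-sided ideal. The ring $\Lambda=\F_2\langle A\rangle/I$ is finite, and each $a\in A$ is nilpotent in $\Lambda$, so $1+a$ is a unit. By the previous paragraph, the linear extension of the characteristic function of $C$ vanishes on $I$. It takes the value $1$ on $q_0e\#$, so $q_0e\#\ne0$ in $\Lambda$.

Let $E_{ij}(m)\in\mathrm{GL}_3(\Lambda)$ be the elementary matrix with entry $m$ in position $(i,j)$, and define $\theta$ on the generators of $G$ by
\begin{gather*}
x\mapsto E_{12}(1),\qquad y\mapsto E_{23}(1),\qquad z\mapsto E_{13}(1),\\
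\ell_a\mapsto\diag(1+a,\,1,\,1),\qquad r_a\mapsto\diag\big(1,\,1,\,(1+a)^{-1}\big).
\end{gather*}
The relations (R1) are the usual ones between elementary matrices. The relations (R2) hold because in each case the two matrices involve disjoint sets of coordinates. For all $m\in\Lambda$,
\begin{align*}
[\theta(\ell_a),E_{13}(m)]&=E_{13}\big((1+a)m-m\big)=E_{13}(am),\\
[\theta(r_a),E_{13}(m)]&=E_{13}\big(m(1+a)-m\big)=E_{13}(ma).
\end{align*}
Taking $m=1$ gives (R3). The first formula also shows that $z_w$ is sent to $E_{13}(w)$ for every word $w$, so (R4) holds by the choice of $I$. Thus $\theta$ is a homomorphism from $G$ to the finite group $\mathrm{GL}_3(\Lambda)$, and $\theta(g_e)=E_{13}(q_0e\#)\neq1$.
\end{proof}

\begin{remarks}\label{r:credit}
(1) Lemma \ref{l:insep} and Proposition \ref{p:G} show that $G$ has an unsolvable word problem, and that one cannot decide which words survive in a finite quotient of $G$. These are the theorems of Novikov--Boone and of Slobodskoi (in the form given in \cite[Section 2]{BWpro}).
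\smallskip

(2) Several ingredients of this section are borrowed. The use of recursively inseparable sets, with a finite quotient supplied by a halting computation, goes back to Gurevich's work on finite semigroups \cite{Gur}. Recording configurations by iterated commutators is the idea behind \cite{Slo}, and an abelian subgroup spanned by configurations is central to the solvable groups of Kharlampovich \cite{Kh81,KMS}; see Sapir's survey \cite{Sap}. Reading a ring in its Heisenberg group is due to Mal'cev \cite{Mal}, and the substitution $a\mapsto1+a$ to Magnus. The way in which finitely many relations yield infinitely many commutations in Lemma \ref{l:key} is in the spirit of Abels's group \cite{Ab} and of the finite presentations of Steinberg groups found by Krsti\'c and McCool \cite{KM}. For matrix constructions of groups with unsolvable word problem, compare \cite{BGS}; for finite quotients of Steinberg groups obtained by truncating an algebra, compare \cite{OAI}.

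What we offer as new is the presentation in Definition \ref{d:G} and the short verification that it allows. Unlike \cite{Kh81,KMS}, we do not ask $G$ to be solvable, and so the letters of a Turing tape can be represented directly by non-commuting elements.
\end{remarks}

\section{Finite developments and finite quotients}\label{s:main}

We can now show that Problem \ref{prob} is unsolvable.

\begin{theorem}[Bridson--Wilton]\label{thm}
No algorithm decides whether a given finite permutoid is developable.
\end{theorem}

We would like to apply Lemma \ref{l:translate} in a finite quotient where $g_e$ survives, but we do not know that quotient in advance. However, only a subset of bounded size matters, so we can try every possibility. This is Evans's device \cite{Ev}; the list of quotient permutoids in \cite{BW} serves a similar purpose.

\begin{proposition}\label{p:list}
From a non-empty word $g$ in the generators of $G$ and their inverses, one can compute a finite list $\mathcal L(g)$ of finite rigid permutoids with the following properties.
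\begin{enumerate}
\item If some member of $\mathcal L(g)$ is developable, then $g\neq1$ in $G$.
\item If $g$ has non-trivial image in a finite quotient $Q$ of $G$, then, up to renaming points, $\mathcal L(g)$ contains $(\Pi_X;X)$ for some $X\subseteq Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ consist of the generators of $G$ and their formal inverses. Write the defining relations as relators, and include among these the words $ss^{-1}$ $(s\in S)$. Let $W$ be the finite set of non-empty subwords of $g$ and of the relators. Define $\mathcal L(g)$ to consist of the rigid permutoids $(\Pi;X)$, with $X\subseteq\{1,\dots,|W|\}$, for which there is a map $W\to\Pi$, $w\mapsto p_w$, such that:
\begin{enumerate}
\item[(a)] if $u,v,uv\in W$, then $p_u\cdot p_v$ is defined and $p_{uv}$ extends it;
\item[(b)] $p_w=\id_X$ for each relator $w$;
\item[(c)] $p_g$ moves some point.
\end{enumerate}
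A finite search produces this list.

(1) Given a development on $Y$, write $f_w$ for the permutation that extends $p_w$. By (a), $f_w=f_{s_1}\cdots f_{s_k}$ for each $w=s_1\cdots s_k\in W$, where $s_i\in S$. So by (b), $s\mapsto f_s$ defines an action of $G$ on $Y$, and by (c), $g$ acts non-trivially.

(2) Let $\theta:G\to Q$ be the quotient map. The set $X=\theta(W)$ has at most $|W|$ elements, and it contains $1$ because $W$ contains the relators. Put $p_w=t_{\theta(w)}\in\Pi_X$; this map sends $1$ to $\theta(w)$. Conditions (b) and (c) are clear. In (a), the composite $p_u\cdot p_v$ is defined at $1$. It is a restriction of left multiplication by $\theta(uv)$ with domain and range in $X$, so $p_{uv}$ extends it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $D$ be the set of inputs $e$ for which some member of $\mathcal L(g_e)$ is developable. If developability were decidable, $D$ would be recursive. But by Propositions \ref{p:G} and \ref{p:list} and Lemma \ref{l:translate}, $D$ contains every input that $T$ accepts and none that it rejects. This contradicts Lemma \ref{l:insep}.
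\end{proof}

\begin{remark}
The finiteness of $Y$ played no part in the proof of Proposition \ref{p:list}(1). So the argument gives more: among finite rigid permutoids, no recursive set separates those that are developable from those that cannot be developed even on an infinite set.
\end{remark}

\section{Rigid pseudogroups}

The same lists yield the second undecidability theorem of \cite{BW}. As in Steinberg's appendix to that paper, we take a \emph{pseudogroup} on a finite set $X$ to be a set $\cH$ of partial permutations that contains $\id_X$ and is closed under inverses, non-empty composites and non-empty restrictions. It is \emph{rigid} if each of its elements has a unique maximal extension in $\cH$. It is \emph{developable} if some finite group $K$ acts freely on a finite set $Y\supseteq X$ so that each element of $\cH$ is the restriction of an element of $K$.

\begin{theorem}[Bridson--Wilton]\label{t:ps}
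No algorithm decides whether a given rigid pseudogroup on a finite set is developable.
\end{theorem}

\begin{proof}
Given an input $e$, compute the pseudogroup generated by each member of $\mathcal L(g_e)$ and keep those that are rigid. By Lemma \ref{l:insep}, it suffices to show that one of these is developable if $T$ accepts $e$, and that none is if $T$ rejects $e$.

If $T$ accepts $e$, then $\mathcal L(g_e)$ contains some $(\Pi_X;X)$, where $X$ is a subset of a finite group $Q$. The pseudogroup that it generates consists of the non-empty restrictions of the maps $t_h$. Each such restriction is extended by exactly one $t_h$, so this pseudogroup is rigid. The action of $Q$ on itself shows that it is developable.

Now suppose that the pseudogroup generated by some $(\Pi;X)\in\mathcal L(g_e)$ is developable, by means of a free action of $K$ on $Y$. For each $p\in\Pi$ choose $f_p\in K$ extending $p$. If $r$ extends $p\cdot q$, then $f_r$ and $f_pf_q$ agree at a point, and hence are equal. Thus $(\Pi;X)$ is developable, so $g_e\ne1$ in $G$ and $T$ does not reject $e$.
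\end{proof}

\end{document}
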